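\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{rrule}[theorem]{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\On}{\operatorname{On}}
\newcommand{\DS}{\textnormal{\textsc{Dominating Set}}}
\newcommand{\TDS}{\textnormal{\textsc{Threshold Dominating Set}}}
\newcommand{\collapse}{\ensuremath{\mathrm{coNP}\subseteq\mathrm{NP/poly}}}

\title{The Optimal Kernel Exponent for Dominating Set\\ in $c$-Closed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
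In a $c$-closed graph, nonadjacent vertices have fewer than $c$ common neighbors. For such graphs, Koana, Komusiewicz, and Sommer gave kernels with $k^{\Oh(c)}$ vertices for \DS{} and with $k^{\Oh(cr)}$ vertices for \TDS{}, where every vertex must be dominated $r$ times. We give kernels with $\Oh(c^4k^{c+2})$ vertices for both problems, for every~$r$. For each fixed $c\ge2$, the instances can be compressed to $\Oh(k^{c+2}\log k)$ bits, and we show that \DS{} cannot be compressed to $\Oh(k^{c+2-\varepsilon})$ bits unless \collapse. Under the same assumption, \DS{} has no polynomial kernel in weakly $2$-closed graphs. This answers a question of the same authors in the negative.
\end{abstract}

\section{Introduction}

Kernelization measures how far an instance of a hard problem can be shrunk in polynomial time, in terms of a parameter~$k$. Once a problem is known to have a polynomial kernel, two questions remain: what is the smallest degree of the polynomial, and how far can the assumptions on the input be relaxed? We study both questions for \DS{}, parameterized by the solution size, in the graph classes that Fox et al.~\cite{FRSWW20} proposed as models of triadic closure in social networks.

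\begin{definition}[\cite{FRSWW20}]
A graph is \emph{$c$-closed} if any two nonadjacent vertices have fewer than $c$ common neighbors. It is \emph{weakly $\gamma$-closed} if every nonempty induced subgraph $G'$ has a vertex that, in $G'$, has fewer than $\gamma$ common neighbors with each of its nonneighbors.
\end{definition}

Koana, Komusiewicz, and Sommer~\cite{KKS22} proved that \TDS{} in $c$-closed graphs has a kernel with $k^{\Oh(cr)}$ vertices. For \DS{}, which is the case $r=1$, their analysis gives $\Oh(c^7k^{4c-2})$ vertices. They also excluded kernels of size $\Oh(k^{c-1-\varepsilon})$ for $c\ge3$, unless \collapse. In later work~\cite{KKS21}, they asked whether \DS{} has a kernel of size $k^{f(\gamma)}$ in weakly $\gamma$-closed graphs. Such a kernel would cover both $c$-closed graphs and graphs of bounded degeneracy.

We determine the exponent and answer this question; see Table~\ref{tab}. In Section~\ref{sec:upper}, we give a kernel with $\Oh(c^4k^{c+2})$ vertices for \TDS{}. The bound does not depend on~$r$, and the output is again $c$-closed. For fixed $c$, a variant of the output has an encoding with $\Oh(k^{c+2}\log k)$ bits. The main idea is that the domination requirements of all vertices of degree larger than about $c^2k$ can be replaced by cliques that every solution must meet. In Section~\ref{sec:lower}, we show that the exponent $c+2$ is optimal for \DS{} for every $c\ge2$, and that there is no polynomial kernel in weakly $2$-closed graphs. This covers all values of $c$ and $\gamma$: in a weakly $1$-closed graph, and hence in a $1$-closed graph, each component is dominated by one vertex.

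\begin{table}[t]
\centering\small
\caption{Kernels for fixed closure. Lower bounds count bits and hold unless \collapse.}
\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
& Previous work & This work\\
\midrule
\DS{}, $c$-closed & $\Oh(k^{4c-2})$ vertices \cite{KKS22} & $\Oh(k^{c+2})$ vertices and edges\\
& no $\Oh(k^{c-1-\varepsilon})$, $c\ge3$ \cite{KKS22} & no $\Oh(k^{c+2-\varepsilon})$, $c\ge2$\\
Threshold $r$, $c$-closed & $k^{\Oh(cr)}$ vertices \cite{KKS22} & $\Oh(k^{c+2})$ vertices\\
\DS{}, weakly $\gamma$-closed & $k^{f(\gamma)}$ open \cite{KKS21} & no polynomial kernel, $\gamma\ge2$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Further Related Work}
Lokshtanov and Surianarayanan~\cite{LS21} showed that \DS{} is fixed-parameter tractable in weakly $\gamma$-closed graphs. Cheng, Mock, and Rossmanith~\cite{CMR26} extended this to classes that exclude a co-matching and a double-ladder. Polynomial kernels are known for weakly closed graphs that are split or have bounded clique number~\cite{KKS21}, for biclique-free graphs~\cite{PRS12}, and in the semi-ladder-free setting~\cite{Gui23}. In $d$-degenerate graphs, the best exponent is of order $d^2$~\cite{PRS12,CGH17}. Kanesh et al.~\cite{KMRSS23} studied other domination problems in $c$-closed graphs. Our lower bounds follow the general plan of \cite{DM12,HW12,CGH17}: store many instances in a table and pay only for selecting an entry.

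\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$. A set $D$ \emph{dominates} $U$ if $U\subseteq N[D]:=\bigcup_{d\in D}N[d]$. The minimum degree of a nonempty graph $G$ is $\delta(G)$. Cycles need not be induced. A \emph{compression} of size $g(k)$ maps an instance with parameter $k$, in polynomial time, to an equivalent instance of an arbitrary language that has at most $g(k)$ bits. Throughout, $c\ge2$.

The first observation is also central in~\cite{KKS22}.

\begin{observation}\label{obs:int}
Let $S$ be a closed neighborhood or a maximal clique in a $c$-closed graph. Then $|N[u]\cap S|\le c-1$ for all $u\notin S$. In particular, distinct maximal cliques share at most $c-1$ vertices.
\end{observation}
\begin{proof}
In both cases, $u$ has a nonneighbor $v$ with $S\subseteq N[v]$.
\end{proof}

\begin{observation}\label{obs:parts}
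Let $V_1,\dots,V_m$ be disjoint vertex sets of $G$ such that each $4$-cycle lies in one of them. If every $G[V_i]$ is (weakly) $c$-closed, then $G$ is (weakly) $c$-closed.
\end{observation}
\begin{proof}
If two vertices have at least two common neighbors, then they lie in one set $V_i$ together with all their common neighbors. This settles the $c$-closed case. For weak closure, consider an induced subgraph $G'$. If it meets some $V_i$, take the vertex that the definition provides for $G[V_i\cap V(G')]$. Otherwise, take any vertex.
\end{proof}

We use the following case of a theorem of Bodlaender, Jansen, and Kratsch, which builds on work of Dell and van Melkebeek~\cite{DvM14}.

\begin{proposition}[{\cite[Theorem 6 of the arXiv version]{BJK14}}]\label{prop:bjk}
Let $L$ be an NP-hard language, $\mathcal Q$ a parameterized problem, and $d>0$. Suppose that a polynomial-time algorithm maps any $T$ strings of a common length $n$ to an instance of $\mathcal Q$ that has parameter at most $T^{1/d+o(1)}n^{\Oh(1)}$ and is a Yes-instance if and only if one of the strings is in $L$. Then, for every $\varepsilon>0$, $\mathcal Q$ has no compression of size $\Oh(k^{d-\varepsilon})$ unless \collapse.
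\end{proposition}

\section{(Threshold) Dominating Set}\label{sec:upper}

In this section, we prove the upper bound for the following problem.

\begin{center}
\begin{tabular}{@{}lp{0.78\textwidth}}
\multicolumn{2}{@{}l}{\TDS}\\
\textbf{Input:} & A graph $G=(V,E)$ and integers $r\ge1$ and $k$.\\
\textbf{Question:} & Does some $D\subseteq V$ with $|D|\le k$ satisfy $|D\cap N[v]|\ge r$ for all $v\in V$?
\end{tabular}
\end{center}

Fix an instance in which $G$ is $c$-closed and nonempty. We may assume $r\le k$, as otherwise the answer is No. Let
\[
\sigma:=(c-1)k\qquad\text{and}\qquad\mu:=(c+2)\sigma .
\]
We say that $D$ \emph{serves} a set $S$ if $|D\cap S|\ge r$, and that it serves a family if it serves each member. A \emph{solution} is thus a set of at most $k$ vertices that serves all closed neighborhoods. A family $\F$ \emph{represents} the instance if the sets of at most $k$ vertices that serve $\F$ are exactly the solutions. We first find a representing family that consists of small sets and cliques. We then reduce the number of its members, and finally their total size.

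\subsection{Forced Cliques in $c$-Closed Graphs}

We begin with a counting argument that is used in several forms in~\cite{KKS22}.

\begin{lemma}\label{lem:many}
Let $S$ be a closed neighborhood or a maximal clique, and let $|D|\le k$. If $D$ serves $N[v]$ for more than $\sigma$ vertices $v\in S$, then $D$ serves $S$.
\end{lemma}
\begin{proof}
If $|D\cap S|<r$, then $D\setminus S$ dominates all of these vertices. By Observation~\ref{obs:int}, however, it dominates at most $(c-1)k$ vertices of $S$.
\end{proof}

The next lemma is the key to the kernel. Passing to the neighborhood of a suitable dominating vertex costs only an additive term in the minimum degree.

\begin{lemma}\label{lem:dense}
Let $a\ge1$, let $U$ be a nonempty set with $\delta(G[U])\ge a+\sigma$, and let $D$ be a set of at most $k$ vertices that dominates $U$. Then there are a vertex $d\in D$ and a nonempty set $U'\subseteq U\cap N(d)$ with $\delta(G[U'])\ge a$.
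\end{lemma}
\begin{proof}
We may assume that no proper subset of $D$ dominates $U$. Take any $d\in D$ and let $X:=U\setminus N[D\setminus\{d\}]$. Then $\emptyset\ne X\subseteq N[d]$. By Observation~\ref{obs:int}, each vertex of $X$ has at most $(c-1)(k-1)$ neighbors in $N[D\setminus\{d\}]$. Hence $\delta(G[X])\ge a+c-1\ge a+1$, and we can take $U':=X\setminus\{d\}$.
\end{proof}

Call a clique \emph{small} if it has at most $c-1$ vertices (possibly none), and \emph{big} if it is maximal and has more than $\sigma$ vertices.

\begin{lemma}\label{lem:forced}
Given a nonempty set $U$ with $\delta(G[U])\ge(c+1)\sigma$, one can find in polynomial time a vertex $x\in U$ and a small or big clique $K\subseteq N[x]$ that every solution serves.
\end{lemma}
\begin{proof}
We maintain a set $K_i$ of $i\le c$ vertices and a nonempty set $U_i\subseteq U$ such that every vertex of $U_i$ is adjacent to all of $K_i$ and $\delta(G[U_i])\ge(c+1-i)\sigma$. Initially, $K_0=\emptyset$ and $U_0=U$. Since $|U_i|>\sigma\ge c-1$, the set $K_i$ is a clique.

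Suppose that $i<c$. For each $u\notin K_i$, we test whether $U_i\cap N(u)$ has a nonempty subset that induces minimum degree at least $(c-i)\sigma$. This is done by repeatedly deleting vertices of smaller degree. If some $u$ passes the test, we let $U_{i+1}$ be that subset and $K_{i+1}:=K_i\cup\{u\}$. Otherwise, we output $K_i$ and any $x\in U_i$. Indeed, if a solution $D$ did not serve $K_i$, then $D\setminus K_i$ would dominate $U_i$, and by Lemma~\ref{lem:dense} one of its vertices would pass the test.

If we reach $i=c$, then any two vertices of $U_c$ have $c$ common neighbors. So $U_c$ is a clique with more than $\sigma$ vertices. We output a maximal clique $K\supseteq U_c$ and any $x\in U_c$. By Lemma~\ref{lem:many}, every solution serves $K$.
\end{proof}

\begin{lemma}\label{lem:rep}
One can compute in polynomial time a representing family $\F$ in which each member is a small clique, a big clique, or a closed neighborhood with at most $\mu$ vertices.
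\end{lemma}
\begin{proof}
Start with $W:=\{v: |N[v]|\le\mu\}$ and $\F:=\{N[v]:v\in W\}$. We maintain two invariants. First, every solution serves $\F$. Second, every set of at most $k$ vertices that serves $\F$ also serves $N[v]$ for all $v\in W$.

Suppose that $W\neq V$. If some $v\notin W$ has more than $\sigma$ neighbors in $W$, we add $v$ to $W$, which is justified by Lemma~\ref{lem:many}. Otherwise, $U:=V\setminus W$ satisfies $\delta(G[U])\ge\mu-\sigma=(c+1)\sigma$. We then apply Lemma~\ref{lem:forced} and add $K$ to $\F$ and $x$ to $W$. After at most $|V|$ steps we have $W=V$, and so $\F$ represents the instance.
\end{proof}

\subsection{A Kernel with Exponent $c+2$}

Let $\F$ be the family of Lemma~\ref{lem:rep}. If a member qualifies for several of the three types, we fix one of them. If a member has fewer than $r$ vertices, we return No. The following rules change only $\F$, and we call a rule \emph{correct} if $\F$ remains representing. For $K\subseteq V$, let $\F_K:=\{S\in\F:K\subseteq S\}$. The first rule is a sunflower-type rule of a familiar kind; compare~\cite{PRS12,KKS22}.

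\begin{rrule}\label{rr:sun}
Let $K\subseteq V$ and $a\ge0$. If $|\F_K|\ge ka+2$ and $|\F_{K\cup\{u\}}|\le a$ for all $u\notin K$, then remove one member of $\F_K$ from $\F$.
\end{rrule}

\begin{rrule}\label{rr:big}
If more than $\sigma$ vertices of a big clique $L\in\F$ lie in other big cliques of $\F$, then remove $L$ from $\F$.
\end{rrule}

\begin{lemma}
Reduction Rules~\ref{rr:sun} and~\ref{rr:big} are correct.
\end{lemma}
\begin{proof}
Let $D$ with $|D|\le k$ serve the reduced family. We show that it serves the removed set. For Reduction Rule~\ref{rr:sun}, the set $D\setminus K$ meets at most $ka$ of the at least $ka+1$ remaining members of $\F_K$. So $D$ serves $K$, and hence the removed set. For Reduction Rule~\ref{rr:big}, the set $D$ serves $N[v]$ whenever $v$ lies in a remaining big clique. So $D$ serves $L$ by Lemma~\ref{lem:many}.
\end{proof}

\begin{lemma}\label{lem:number}
With Reduction Rule~\ref{rr:sun}, one can reduce $\F$ in polynomial time to at most $(\mu+c+1)k^c$ members.
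\end{lemma}
\begin{proof}
We first show that $|\F_K|\le\mu+1$ whenever $|K|=c$. The set $X:=\{v:K\subseteq N[v]\}$ is a clique: a vertex of $X\cap K$ is adjacent to all other vertices of $X$, and two vertices of $X\setminus K$ have $c$ common neighbors. Thus, if some $v\in X$ has $|N[v]|\le\mu$, then $|X|\le\mu$. Hence $K$ lies in at most $\mu$ of the neighborhoods in $\F$. It lies in no small clique, and in at most one big clique by Observation~\ref{obs:int}.

Let $t_0:=\mu+1$ and $t_{j+1}:=kt_j+1$, so that $t_c\le(\mu+c+1)k^c$. Suppose that $|\F|>t_c$. Start with $K=\emptyset$, and add vertices to $K$ one by one as long as this preserves $|\F_K|>t_{c-|K|}$. By the first paragraph, the process stops with $|K|<c$. Reduction Rule~\ref{rr:sun} then applies to $K$ with $a=t_{c-|K|-1}$.
\end{proof}

We apply Lemma~\ref{lem:number} and then apply Reduction Rule~\ref{rr:big} exhaustively. Call a vertex \emph{private} if it lies in a big clique of $\F$ and in no other member. From each big clique with more than $r$ private vertices, discard all but $r$ of them. Let $Z$ be the set of vertices in $\bigcup\F$ that were not discarded. Note that $|S\cap Z|\ge r$ for all $S\in\F$, and that $S\subseteq Z$ unless $S$ is a big clique.

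\begin{lemma}\label{lem:trim}
If there is a solution, then there is one inside $Z$. Moreover, $\sum_{S\in\F}|S\cap Z|\in\Oh(c^4k^{c+2})$.
\end{lemma}
\begin{proof}
Vertices outside $\bigcup\F$ can be dropped from a solution. A discarded vertex of a big clique $L$ can be exchanged for an unused private vertex in $L\cap Z$. If all $r$ of those are used, it can be dropped. These steps keep $\F$ served.

The members that are not big cliques have total size at most $\mu|\F|$. For a big clique $L$, the set $L\cap Z$ contains at most $r$ private vertices and at most $\sigma$ vertices of other big cliques. Each further vertex of $L\cap Z$ lies in no other big clique and in some member of another type. Over all $L$, there are at most $\mu|\F|$ such vertices. The sum is therefore at most $(2\mu+\sigma+r)|\F|$, and $\mu\in\Oh(c^2k)$.
\end{proof}

It remains to turn $\F$ back into a graph. For this we use the simplicial vertices and the auxiliary clique of~\cite{KKS22}.

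\begin{theorem}\label{thm:upper}
Let $(G,r,k)$ be an instance of \TDS{} in which $G$ is $c$-closed. In polynomial time, with a degree that depends on neither $c$ nor $r$, one can decide the instance or compute both of the following:
\begin{enumerate}
\item an equivalent instance $(G',r,k)$ in which $G'$ is $c$-closed and has $\Oh(c^4k^{c+2})$ vertices;
\item an equivalent instance $(G'',r,k+r)$ with $\Oh(rc^4k^{c+2})$ vertices and edges, which for fixed $c$ can be encoded with $\Oh(k^{c+2}\log k)$ bits.
\end{enumerate}
\end{theorem}
\begin{proof}
To obtain $G'$, take $G[Z]$ and add, for each small or big clique $K\in\F$, a vertex $z_K$ with neighborhood $K\cap Z$. Two nonadjacent old vertices gain no common neighbor. By Observation~\ref{obs:int}, or because $|K|<c$, the vertex $z_K$ has at most $c-1$ common neighbors with any old or new nonneighbor. So $G'$ is $c$-closed.

A solution for $G$ inside $Z$ serves $\F$ and all closed neighborhoods in $G$, and so it is a solution for $G'$. Conversely, let $D$ be a solution for $G'$. If $z_K\in D$, exchange it for a vertex $u\in(K\cap Z)\setminus D$; this is safe since $N_{G'}[z_K]\subseteq N_{G'}[u]$. If there is no such $u$, drop $z_K$; this is safe since $K\cap Z$ is a clique of at least $r$ vertices of $D$. We end with a solution inside $Z$. It serves each clique $K\in\F$ because of $z_K$, and each neighborhood in $\F$ because that neighborhood lies in $Z$. Hence it is a solution for $G$.

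The graph $G''$ consists of an independent set $Z$, a vertex $z_S$ with neighborhood $S\cap Z$ for each $S\in\F$, and a clique $\{h_0,\dots,h_r\}$ in which $h_1,\dots,h_r$ are adjacent to all of $Z$. Adding $h_1,\dots,h_r$ to a solution for $G$ inside $Z$ gives a solution for $G''$. Conversely, a solution for $G''$ has at least $r$ vertices in $N[h_0]$. Its at most $k$ vertices outside $N[h_0]$ serve every set $N[z_S]$. We exchange each $z_S$ among them for an unused vertex of $S\cap Z$, or drop it if there is none. The result serves $\F$. Finally, $G''$ is determined by $r$ and the list of the sets $S\cap Z$. All size bounds follow from Lemma~\ref{lem:trim}.
\end{proof}

\begin{corollary}\label{cor:ds}
\DS{} in $c$-closed graphs has a kernel with $\Oh(c^4k^{c+2})$ vertices and edges.
\end{corollary}

As in~\cite{KKS22}, the output graph of Corollary~\ref{cor:ds} need not be $c$-closed. The lower bounds below hold for compressions into any language, so they apply to both kinds of output.

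\section{Lower Bounds for Dominating Set}\label{sec:lower}

Both lower bounds come from one composition. Its main component is a graph that stores a large table and checks one entry with a small budget.

\subsection{Lookup Gadgets}

\begin{definition}
A \emph{lookup gadget} for $R\subseteq\{0,1\}^\ell$ consists of a graph $H$, a set $\Pi\subseteq V(H)$ of \emph{ports}, a Boolean circuit $f_\pi$ with $\ell$ inputs for each port $\pi$, and an integer $e\ge0$. For $\tau\in\{0,1\}^\ell$, let $\On(\tau):=\{\pi\in\Pi:f_\pi(\tau)=1\}$. A \emph{completion} of $\tau$ is a set $E\subseteq V(H)$ such that $E\cup\On(\tau)$ dominates $V(H)\setminus\Pi$. We require for every $\tau$ that
\begin{itemize}
\item each completion of $\tau$ has at least $e$ vertices, and
\item $\tau$ has a completion with exactly $e$ vertices if and only if $\tau\in R$.
\end{itemize}
The \emph{cost} of the gadget is $|\Pi|+e$.
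\end{definition}

\begin{lemma}\label{lem:frame}
Let $d>0$, and let $\mathcal G$ be the class of $c$-closed graphs or the class of weakly $c$-closed graphs. Suppose that for each $R\subseteq\{0,1\}^\ell$ one can compute, in $2^{\Oh(\ell)}$ time, a lookup gadget with $H\in\mathcal G$, circuits of size $\ell^{\Oh(1)}$, and cost at most $2^{\ell/d+o(\ell)}$. Then, for every $\varepsilon>0$, \DS{} in $\mathcal G$ has no compression of size $\Oh(k^{d-\varepsilon})$ unless \collapse.
\end{lemma}
\begin{proof}
We apply Proposition~\ref{prop:bjk} to an NP-complete language $L\subseteq\{0,1\}^*$. Let $x_1,\dots,x_T\in\{0,1\}^n$ be the input. By repeating strings, we may assume that $T$ is a power of two. Let $R$ be the set of triples $(\iota,b,\beta)$ such that bit $b$ of $x_\iota$ is $\beta$. We encode triples with $\ell=\log_2T+\lceil\log_2n\rceil+1$ bits, so $2^\ell\le4Tn$.

Let $\Phi$ be a circuit of size $(n+\ell)^{\Oh(1)}$ whose input $\alpha$ consists of an index $\iota$, bits $\beta_1,\dots,\beta_n$, and a certificate. It accepts if the certificate proves that $\beta_1\cdots\beta_n\in L$. Write $\tau_b(\alpha):=(\iota,b,\beta_b)$. Some $x_\iota$ is in $L$ if and only if
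\begin{equation}\label{eq:alpha}
\text{there is an $\alpha$ with $\Phi(\alpha)=1$ and $\tau_b(\alpha)\in R$ for all $b\in[n]$.}
\end{equation}

\emph{The formula.} Take $n$ disjoint copies $H_1,\dots,H_n$ of the gadget for $R$. For each $b$ and each port $\pi$ of $H_b$, we create a \emph{module}. This is a CNF formula on its own variables, which include \emph{input variables} for the bits of $\alpha$ and a separate \emph{output variable}. It expresses that $\Phi(\alpha)=1$ and that the output variable equals $f_\pi(\tau_b(\alpha))$. We add $ne+1$ modules that have no output variable and only express $\Phi(\alpha)=1$. For any two modules, we add clauses stating that corresponding input variables are equal.

We use the following version of the usual gate-by-gate encoding. All gates are NAND gates. A gate has three variables $\xi_1,\xi_2,\xi$ of its own and the clauses $(\xi\vee\xi_1)$, $(\xi\vee\xi_2)$, and $(\neg\xi\vee\neg\xi_1\vee\neg\xi_2)$. Each wire and each other equality $\xi=\xi'$ has the clauses $(\xi\vee\neg\xi')$ and $(\neg\xi\vee\xi')$. Acceptance by $\Phi$ is a unit clause. Thus any two clauses share at most one literal, and no clause contains complementary literals.

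\emph{The graph.} The graph $F$ has a triangle $\{\xi,\neg\xi,o_\xi\}$ for each variable $\xi$, and for each clause a vertex that is adjacent to its literals. We obtain $G$ from $F$ and $H_1,\dots,H_n$ by identifying each port with the positive literal of the output variable of its module. Let $k$ be the number of variables plus $ne$. Then
\[
k\le 2^{\ell/d+o(\ell)}(n+\ell)^{\Oh(1)}\le T^{1/d+o(1)}n^{\Oh(1)},
\]
and the construction takes time polynomial in $Tn$.

In $F$, the literals induce a matching and the other vertices are independent. A $4$-cycle in $F$ would therefore contain two nonliteral vertices with two common neighbors, which is impossible. Moreover, a path in $F$ between two ports passes through a clause on two input variables, and so it has at least four edges. Hence each $H_b$ is an induced subgraph of $G$, and each $4$-cycle of $G$ lies in some $H_b$. By Observation~\ref{obs:parts}, $G\in\mathcal G$.

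\emph{Equivalence.} Suppose that $\alpha$ satisfies~\eqref{eq:alpha}. Evaluate all modules on $\alpha$ and take the true literals. In each $H_b$, add a completion of $\tau_b(\alpha)$ with $e$ vertices. This gives a dominating set of $G$ of size at most $k$.

Conversely, let $D$ be a dominating set with $|D|\le k$. It meets each triangle $N[o_\xi]$. We may thus replace all clause vertices and all vertices $o_\xi$ in $D$ by adjacent literals. Now $D$ contains a literal of each variable and of each clause. Call a module \emph{honest} if $D$ contains exactly one literal of each of its variables. By the choice of $k$, the number of dishonest modules plus the number of vertices of $D$ outside $F$ is at most $ne$. In particular, there is an honest module. Because of the equality clauses, all honest modules have the same input $\alpha$, and $\Phi(\alpha)=1$.

Let $E_b$ consist of the nonport vertices of $H_b$ that are in $D$ and the ports of $H_b$ whose modules are dishonest. Then $D\cap V(H_b)\subseteq E_b\cup\On(\tau_b(\alpha))$. Nonport vertices of $H_b$ have no neighbors outside $H_b$, so $E_b$ is a completion of $\tau_b(\alpha)$. Therefore $|E_b|\ge e$ for all $b$. Since $\sum_b|E_b|\le ne$, we have equality for all $b$, and \eqref{eq:alpha} follows.
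\end{proof}

\subsection{A Matching Lower Bound in $c$-Closed Graphs}

Fix $c\ge2$ and let $s:=c-1$. Given $\ell$, let
\[
m:=\Big\lceil\sqrt{\ell/(c+2)}\Big\rceil,\qquad I:=\{0,\dots,2^m-1\}^m,\qquad t:=|I|=2^{\ell/(c+2)+\Oh(\sqrt\ell)}.
\]
After padding with zeros, we read each string of length $\ell$ as a tuple $\tau=(z,g,i,j,h)$ with $z\in I^{s-1}$ and $g,i,j,h\in I$. These are $c+2$ coordinates. Informally, $(z,g)$ selects $t$ cliques, $i$ selects one of these cliques, $j$ selects a vertex in it, and $h$ selects one potential neighbor of that vertex. This neighbor exists exactly if $\tau\in R$.

To control how the budget is spent, we need a hypergraph made of large induced matchings. We use the convexity idea of Behrend~\cite{Beh46} in the manner of Ruzsa and Szemer\'edi~\cite{RS78}. Such hypergraphs were first used for kernel lower bounds in~\cite{DvM14}. Let $\varphi(i):=(i,\|i\|_2^2)\in\mathbb Z^{m+1}$. Regarding each $z_l$ as a vector in $\mathbb Z^{m+1}$ with last coordinate $0$, define
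\[
A(z,i):=\{(l,\,z_l+\varphi(i)):l\in[s-1]\}\cup\{(s,\,z_1+\dots+z_{s-1}+s\varphi(i))\}.
\]
Let $P$ be the union of all these sets. Counting the possible values of each coordinate gives $|P|\le s\,(2s2^m)^m\,m4^m=t\,2^{\Oh(m)}$.

\begin{lemma}\label{lem:rs}
For fixed $z$, the sets $A(z,i)$ are pairwise disjoint. If $J\subseteq I$ and $A(z',i')\subseteq\bigcup_{i\in J}A(z,i)$, then $z'=z$ and $i'\in J$.
\end{lemma}
\begin{proof}
The first claim holds since $\varphi$ is injective. For the second, there are $i_1,\dots,i_s\in J$ such that $z'_l+\varphi(i')=z_l+\varphi(i_l)$ for $l<s$ and $\sum_lz'_l+s\varphi(i')=\sum_lz_l+s\varphi(i_s)$. Subtracting the first $s-1$ equations from the last gives
\[
s\varphi(i_s)=\varphi(i')+\varphi(i_1)+\dots+\varphi(i_{s-1}).
\]
Since the squared norm is strictly convex, $i'=i_1=\dots=i_s$. It follows that $z'=z$.
\end{proof}

Let $Q$ be a copy of $[s]\times I$ that is disjoint from $P$. With $\oplus$ denoting bitwise exclusive or, let
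\[
B(z,g):=\{(l,z_l\oplus g):l\in[s-1]\}\cup\{(s,g)\}\subseteq Q.
\]
These sets are distinct and have size $s$. For fixed $z$, they are pairwise disjoint.

\paragraph*{Construction}
Let $I^*:=I\cup\{*\}$. The graph $H$ has the following disjoint \emph{parts}.
\begin{enumerate}
\item One part consists of the clique $P$ and, for each $(z,i)$, a vertex $y_{z,i}$ adjacent to $A(z,i)$.
\item One part consists of the clique $Q$ and, for each $(z,g,i)$, a clique $C_{z,g,i}=\{x_{z,g,i,j}:j\in I^*\}$ whose vertices are adjacent to all of $B(z,g)$.
\item For each $j\in I^*$, one part is a clique $L_j$. It consists of $\pi_j$, $o_j$, and a vertex $w_{z,g,i,j}$ for each $(z,g,i)$.
\item For each $h\in I$, one part is the union of cliques $M_{h,j}$, $j\in I$, which pairwise share only the vertex $a_h$. The clique $M_{h,j}$ consists of $a_h$, $o_{h,j}$, $v_{h,j}$, and a vertex $u_\tau$ for each $\tau\in R$ whose last two coordinates are $j$ and $h$.
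\item For each $j\in I$, one part is an edge $\rho_jy'_j$.
\end{enumerate}
The only other edges are the following \emph{cross edges}, for all indices for which both ends exist:
\[
y_{z,i}\,x_{z,g,i,*},\qquad w_{z,g,i,j}\,x_{z,g,i,j},\qquad u_{(z,g,i,j,h)}\,x_{z,g,i,j},\qquad y'_j\,v_{h,j}.
\]
The ports are the vertices of $P\cup Q$ and all $\pi_j$, $\rho_j$, and $a_h$. For $\tau=(z,g,i,j,h)$, we set
\[
\On(\tau):=\Big(P\setminus\bigcup_{i'\ne i}A(z,i')\Big)\cup\big(Q\setminus B(z,g)\big)\cup\{\pi_j,\rho_j\}\cup\{a_{h'}:h'\ne h\}.
\]
For each port, membership in $\On(\tau)$ is decided by a circuit of size $\ell^{\Oh(1)}$. For a port in $P$, the circuit solves for $\varphi(i')$ and checks that the result has the required form. Finally, let $e:=3t-1$.

\begin{lemma}\label{lem:closed}
The graph $H$ is $c$-closed.
\end{lemma}
\begin{proof}
Each part is $c$-closed. In the first part, a nonadjacent pair includes some $y_{z,i}$, which has only $s$ neighbors there. In the second part, a nonadjacent pair includes a vertex of some $C_{z,g,i}$, and then all common neighbors lie in $B(z,g)$. In the other parts, a nonadjacent pair has at most one common neighbor. By Observation~\ref{obs:parts}, it remains to show that no $4$-cycle contains a cross edge.

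The vertex $y'_j$ lies on no $4$-cycle: $\rho_j$ has degree one, and the other neighbors of the vertices $v_{h,j}$ lie in the disjoint cliques $M_{h,j}$, $h\in I$.

Next, consider a cross edge $xw$, where $x=x_{z,g,i,j}$ and $w$ lies in a clique $K$ that is $L_j$ or some $M_{h,j}$. All other neighbors of $w$ lie in $K$. So a $4$-cycle through $xw$ has the form $x,w,w',x'$ with $w'\in K$. The only neighbor of $x$ in the part of $K$ is $w$, so $w'x'$ is a cross edge. Hence $x'=x_{z',g',i',j}$ with $(z',g',i')\ne(z,g,i)$. But then $x'$ is not adjacent to $x$.

Finally, consider a cross edge $yx$ with $y=y_{z,i}$ and $x=x_{z,g,i,*}$. A $4$-cycle through it needs another neighbor of $y$ that has a neighbor in
\[
N(x)\setminus\{y\}\subseteq C_{z,g,i}\cup B(z,g)\cup\{w_{z,g,i,*}\}.
\]
Vertices of $P$ have no such neighbor. Neither does $x_{z,g',i,*}$ for $g'\ne g$, since $B(z,g')\cap B(z,g)=\emptyset$.
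\end{proof}

\begin{lemma}\label{lem:gadget}
The construction is a lookup gadget for $R$.
\end{lemma}
\begin{proof}
Fix $\tau=(z,g,i,j,h)$ and consider the sets
\begin{align*}
&N[y_{z,i'}]\quad(i'\in I\setminus\{i\}), && N[o_{j'}]=L_{j'}\quad(j'\in I^*\setminus\{j\}),\\
&N[y'_{j'}]\quad(j'\in I\setminus\{j\}), && N[o_{h,j}]=M_{h,j}.
\end{align*}
These are $3t-1=e$ closed neighborhoods of nonport vertices. They avoid $\On(\tau)$, and they are pairwise disjoint by the construction and Lemma~\ref{lem:rs}. So every completion has at least $e$ vertices, and a completion with exactly $e$ vertices lies in their union. The closed neighborhood of $x_{z,g,i,j}$ consists of $C_{z,g,i}$, $B(z,g)$, $w_{z,g,i,j}$, and those vertices $u_{(z,g,i,j,h')}$ that exist. It avoids $\On(\tau)$, and it can meet the union only in $u_\tau$. Thus a completion with $e$ vertices exists only if $\tau\in R$.

Conversely, let $\tau\in R$. With the same index ranges as above, let
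\[
E:=\{x_{z,g,i',*}:i'\ne i\}\cup\{w_{z,g,i,j'}:j'\ne j\}\cup\{v_{h,j'}:j'\ne j\}\cup\{u_\tau\}.
\]
Then $|E|=e$. By Lemma~\ref{lem:rs}, the only vertices $y_{z',i'}$ that $\On(\tau)$ does not dominate have $z'=z$ and $i'\ne i$. These are dominated by $x_{z,g,i',*}$. A clique $C_{z',g',i'}$ with $(z',g')\ne(z,g)$ is dominated by a port in $B(z',g')\setminus B(z,g)$. The cliques $C_{z,g,i'}$ with $i'\ne i$ meet $E$. The clique $C_{z,g,i}$ is dominated by $u_\tau$ and the vertices $w_{z,g,i,j'}$. Every clique $L_{j'}$ and every clique $M_{h',j'}$ meets $E\cup\On(\tau)$. Lastly, $\rho_j$ dominates $y'_j$, and $v_{h,j'}$ dominates $y'_{j'}$ for $j'\ne j$. So $E$ is a completion.
\end{proof}

The gadget has cost $t\,2^{\Oh(m)}=2^{\ell/(c+2)+\Oh(\sqrt\ell)}$ and can be built in $2^{\Oh(\ell)}$ time. Lemmas~\ref{lem:frame}, \ref{lem:closed}, and~\ref{lem:gadget} now show that the exponent in Corollary~\ref{cor:ds} is optimal.

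\begin{theorem}\label{thm:lower}
For every $c\ge2$ and $\varepsilon>0$, \DS{} in $c$-closed graphs has no compression of size $\Oh(k^{c+2-\varepsilon})$ unless \collapse.
\end{theorem}

\subsection{No Polynomial Kernel in Weakly Closed Graphs}

We now build a weakly $2$-closed lookup gadget of cost $2^{o(\ell)}$. We start from a simple fact, for which we claim no novelty. In the ancestor graph of a binary tree, the siblings along a root-to-leaf path dominate everything except the end of that path. The difficulty is that the root alone dominates more. We therefore make each of these siblings necessary for dominating a leaf that is left over in a smaller tree.

For a nonempty binary string $w$, let $w^\flat$ be $w$ with its last bit flipped. Let $\tau|p$ be the prefix of $\tau$ of length $p$, and let $\lambda:=\lceil\sqrt\ell\rceil$.

\paragraph*{Construction}
For $p\in[\ell]$, a \emph{block of length $p$} is the following graph. Let $q:=\max\{p-\lambda,0\}$. The block is the disjoint union of graphs $T_z$, $z\in\{0,1\}^{p-q}$, which we call \emph{trees}. The tree $T_z$ has a vertex $(z,w)$ for each binary string $w$ of length at most $q$. Two of these vertices are adjacent if one of the strings is a prefix of the other. In addition, $T_z$ has a port $\pi_z$ that is adjacent to all its other vertices. For $|w|=q$, we call $(z,w)$ a \emph{terminal} and denote it by $y_{wz}$. So the terminals of the block are indexed by $\{0,1\}^p$, and they are pairwise nonadjacent.

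The graph $H$ is built recursively from one \emph{top block} of length $\ell$. Every block receives a new \emph{child} block of length $i$ for each $i\in[q]$. Each terminal $y_w$ of this child is made adjacent to the vertex $(z,w^\flat)$ in every tree $T_z$ of the parent. We also add a clique $M:=\{o\}\cup\{u_\tau:\tau\in R\}$, and we make $u_\tau$ adjacent to the terminal $y_\tau$ of the top block. We regard $M$ as the parent of the top block. Note that every vertex has at most one neighbor in all children of its block (or of $M$) together.

Given $\tau$, the \emph{active} tree of a block of length $p$ is the tree that contains $y_{\tau|p}$. We also call this terminal active. The set $\On(\tau)$ consists of the ports of all inactive trees, so each circuit is a comparison of two strings. Let $e$ be the number of blocks.

\begin{lemma}\label{lem:weak}
The graph $H$ is weakly $2$-closed.
\end{lemma}
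\begin{proof}
The clique $M$ is weakly $1$-closed, and so is each tree. Indeed, in an induced subgraph of a tree, take the port if it is present and otherwise a vertex with a shortest string. This vertex is adjacent to all other vertices of its component. By Observation~\ref{obs:parts}, it suffices to show that no $4$-cycle contains an edge between a block $X$ and its parent $Y$.

Suppose that $v,y,v',v''$ is such a cycle, where $v\in Y$ and $y$ is a terminal of $X$. As $y$ is the only neighbor of $v$ in the children of $Y$, the vertex $v''$ lies in $Y$ or in the parent of $Y$. If $v'\notin Y$, then $v'$ lies in $X$ or in a child of $X$. Being adjacent to $v''$, it is then a terminal of $X$, which is impossible because $v'$ is adjacent to $y$. So $v$ and $v'$ are two neighbors of $y$ in $Y$. Hence $Y\ne M$, and $v$ and $v'$ lie in different trees of $Y$. They therefore have no common neighbor in $Y$. They have none in the parent of $Y$ either, since each vertex there has at most one neighbor in $Y$. This contradicts the existence of $v''$.
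\end{proof}

\begin{lemma}\label{lem:weakgadget}
The construction is a lookup gadget for $R$.
\end{lemma}
\begin{proof}
Fix $\tau$, and call a vertex $(z,w)$ \emph{aligned} if $w$ is a prefix of $\tau$. We claim that the closed neighborhoods of the active terminals are pairwise disjoint and avoid $\On(\tau)$. They meet a block $X$ of length $p$ only in the following ways.
\begin{itemize}
\item The active terminal of $X$ contributes the port and the aligned vertices of the active tree.
\item The active terminal of the child of length $i$ contributes the vertices $(z,(\tau|i)^\flat)$. These are not aligned, and they are different for different $i$.
\item The active terminal of the parent contributes at most the terminal $y_{(\tau|p)^\flat}$. The last bit of the index of a terminal belongs to $z$, so this is an aligned vertex of an inactive tree.
\end{itemize}
The clique $M$ meets one of these neighborhoods only if $\tau\in R$, and then only that of the top block. This proves the claim.

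It follows that $M=N[o]$ and the closed neighborhoods of the active terminals outside the top block are $e$ disjoint sets that every completion must meet. If $\tau\notin R$, then the top block provides one more such set.

Now let $\tau\in R$. Let $E$ consist of $u_\tau$ and, in the active tree $T_z$ of each block, the vertices $(z,(\tau|i)^\flat)$ for $i\in[q]$. Apart from $u_\tau$, this is one vertex per child block, so $|E|=e$. Inactive trees are dominated by their ports, and $M$ is dominated by $u_\tau$. Consider a vertex $(z,w)$ of an active tree. If it is not aligned, then some $(\tau|i)^\flat$ with $i\in[q]$ is a prefix of $w$. If it is aligned and $|w|<q$, then $w$ is a prefix of $(\tau|q)^\flat$. In both cases, $E$ dominates it. The remaining vertex is the active terminal $y_{\tau|p}$. It is adjacent to the vertex of $E$ with string $(\tau|p)^\flat$ in the parent block, or to $u_\tau$ if $p=\ell$. So $E$ is a completion.
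\end{proof}

\begin{theorem}\label{thm:weak}
\DS{} in weakly $2$-closed graphs has no polynomial compression, and hence no polynomial kernel, unless \collapse.
\end{theorem}
\begin{proof}
Each block has fewer than $\ell$ children, and each child is shorter than its parent by at least $\lambda$. So there are at most $\lambda$ levels of blocks, and $e\le\ell^\lambda$. Each block has at most $2^\lambda$ ports and $\Oh(2^\ell)$ vertices. The gadget thus has cost $2^{\Oh(\sqrt\ell\log\ell)}$ and can be built in $2^{\Oh(\ell)}$ time. By Lemmas~\ref{lem:weak} and~\ref{lem:weakgadget}, Lemma~\ref{lem:frame} applies for every $d>0$.
\end{proof}

\section{Conclusion}

Unless \collapse, the optimal exponent of a kernel for \DS{} in $c$-closed graphs is exactly $c+2$ for every $c\ge2$. The same exponent is optimal for compressing \TDS{} when $r$ is part of the input. Closure and weak closure behave very differently here: the exponent is $4$ in $2$-closed graphs, while no exponent suffices in weakly $2$-closed graphs. Theorem~\ref{thm:weak} also shows that the fixed-parameter algorithms of~\cite{LS21,CMR26} are unlikely to have counterparts in the form of polynomial kernels.

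Three questions remain. First, our lower bound counts bits, so there may be kernels with fewer vertices and a denser edge set. Second, we have not shown that $c+2$ is optimal for any fixed $r\ge2$. Can a larger threshold make the exponent smaller? Third, does \DS{} have a kernel of quasi-polynomial size in weakly $\gamma$-closed graphs for each fixed $\gamma$?

\end{document}
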